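\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist{label={\upshape(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Example}{Example}
\newtheorem*{obs}{Remark}

\newcommand{\PI}[2]{\langle #1 , #2 \rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{{\mathcal{L}^{+\,2}}}
\newcommand{\LLL}{{\mathcal{L}^{+\,3}}}
\newcommand{\Stwo}{{\mathcal{L}^{\mathrm{sa}\,2}}}
\newcommand{\Sthree}{{\mathcal{L}^{\mathrm{sa}\,3}}}
\newcommand{\clran}{\overline{\mathrm{ran}}\,}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4
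  \end{smallmatrix}\right)}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Products of three positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{products of positive operators; products of selfadjoint
  operators; essential numerical range; congruence; Schur complements}
\subjclass[2020]{47A68, 47A12, 47A05}

\begin{abstract}
  Ballantine's theorem identifies the invertible matrices which are
  products of three positive matrices.  The same problem is solved
  here on a separable infinite dimensional Hilbert space.  An
  invertible operator is a product of three positive operators if and
  only if its essential numerical range contains a positive number,
  and neither the operator nor its image in the Calkin algebra is
  selfadjoint without being positive.  It is a product of three
  selfadjoint operators if and only if its essential numerical range
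  meets the real or the imaginary axis.  With an index condition
  added, both criteria hold on a dense open set of operators.  All
  products of three positive operators with closed range are also
  found, as are the norm closures of the two classes.
\end{abstract}

\maketitle

\section{Introduction}

Which bounded Hilbert space operators are products of three positive
operators, and which are products of three selfadjoint operators?  The
two classes are denoted by $\LLL$ and $\Sthree$.  For matrices, the
first question is the most delicate part of Ballantine's
classification of products of positive definite matrices.  An
invertible matrix $T$ is in $\LLL$ exactly when $\det T>0$ and either
$0$ is interior to the numerical range of $T$, or the numerical range
contains a positive number and the eigenvalues have arguments in
$(-\pi,\pi)$ which add up to zero (\cite{Bal}, in the form given in
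\cite{CLS}).  Singular matrices were treated by Wu~\cite{Wu1} and by
Cui, Li and Sze~\cite{CLS}.

In infinite dimensions, the class $\LL$ of products of two positive
operators was studied in depth by Contino, Dritschel, Maestripieri and
Marcantognini~\cite{CDMM}.  Its members with closed range are similar
to positive operators, as in the matrix case.  Beyond two factors, the
literature has been concerned with upper bounds and with
approximation.  Wu showed that a limit of invertible operators is a
product of $18$ positive operators~\cite{Wu2}, and Phillips that $7$
suffice for an invertible operator~\cite{Phi}.  Norm limits of
products were examined by Khalkhali, Laurie, Mathes and
Radjavi~\cite{KLMR}.  Selfadjoint factors are the subject
of~\cite{Rad}, and \cite{Wu3} surveys the area.  Ballantine's
criterion does not suggest what the answer for three factors should
be, since neither the determinant nor the sum of the arguments is
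available.

The answer turns out to be simpler than for matrices.  Call an
operator \emph{admissible} if its essential numerical range meets
$(0,\infty)$, and if neither the operator nor its image in the Calkin
algebra is selfadjoint without being positive.  The main result is
that \emph{an invertible operator is in $\LLL$ if and only if it is
  admissible} (Theorem~\ref{thm:inv}).  No condition on the
determinant survives, even for rank one perturbations of the identity.
The same method shows that \emph{an invertible operator is in
  $\Sthree$ if and only if its essential numerical range meets
  $\mathbb R\cup i\mathbb R$} (Theorem~\ref{thm:sa}).

Invertibility can be relaxed a great deal.  An operator $T$ with
closed infinite dimensional range is in $\LLL$ precisely when it is
admissible and $\ker T$ and $\ker T^*$ have a common complement
(Theorem~\ref{thm:cr}).  Once a non-zero index is excluded, both
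criteria also hold whenever $T^*T+TT^*$ is Fredholm, and so on a dense
open set of operators.  In particular, every operator in this set
which is not semi-Fredholm is a product of three positive operators
(Theorem~\ref{thm:gen}).  The norm closures of $\LLL$ and $\Sthree$
are then described without any restriction
(Corollary~\ref{cor:closure}).  Membership is not decided here when
$\ran T$ is not closed and $T^*T+TT^*$ is not Fredholm.  It is shown
that a further obstruction appears for such operators.

Section~\ref{sec:sets} contains the necessary conditions, which are
elementary.  Sufficiency is proved in two steps.  As in Ballantine's
work, the operator is brought to triangular form by a congruence.  In
Section~\ref{sec:tri}, Voiculescu's theorem and an averaging of
arguments are used to make all diagonal entries close to the identity.
In Section~\ref{sec:sim}, each such entry is factored exactly by
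Friedrichs' method of similar operators, which absorbs the remaining
error into a continuous spectrum.  Sections~\ref{sec:cr}
and~\ref{sec:gen} deal with operators which are not invertible,
Section~\ref{sec:sa} with selfadjoint factors, and the last section
with examples.

\section{Preliminaries}

Hilbert spaces are complex and separable.  The space $\HH$ is infinite
dimensional, while auxiliary spaces may have any dimension.  Operators
are bounded unless the contrary is stated, and positive means positive
semidefinite.  The classes of products of $k$ positive and of $k$
selfadjoint operators are $\mathcal L^{+\,k}$ and
$\mathcal L^{\mathrm{sa}\,k}$.  For $m\le\infty$, $1_m$ is the
identity on a space of dimension $m$, and $T^{(m)}$ is the direct sum
of $m$ copies of $T$.  A symmetry (a selfadjoint unitary) is
\emph{balanced} if both of its eigenspaces are infinite dimensional.
By Rosenblum's theorem, $\smat AX0B$ is similar to $A\oplus B$ when
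$\sigma(A)\cap\sigma(B)=\emptyset$.  This is used without further
comment.

Let $\pi$ be the quotient map onto the Calkin algebra.  The
\emph{essential numerical range} $W_e(T)$ is the set of values taken
at $\pi(T)$ by the states of that algebra.  It is compact and convex,
contains $\sigma(\pi(T))$, and depends continuously on $T$.  It is
also the set of limits of $\PI{Tx_n}{x_n}$ along orthonormal
sequences~\cite{FSW}.  A number $\lambda$ is a \emph{reducing
  essential eigenvalue} of $T$ if $(T-\lambda)x_n\to0$ and
$(T-\lambda)^*x_n\to0$ for some orthonormal sequence.  This property
is unaffected by compact perturbations.

The operators $T$ for which $T^*T+TT^*$ is Fredholm form an open set.
It contains the semi-Fredholm operators, and so is dense.

\begin{lema}\label{lem:interior}
  If $T^*T+TT^*$ is Fredholm and $T$ is not, then $0$ is an interior
  point of $W_e(T)$.
\end{lema}

\begin{proof}
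  Otherwise, after a rotation, $t=\pi(T)$ satisfies $t+t^*\ge0$.  As
  $t$ is not invertible, in some representation there is a unit vector
  $\xi$ annihilated by $t$ or by $t^*$.  Then
  $\PI{(t+t^*)\xi}{\xi}=0$, so $(t+t^*)\xi=0$.  Hence
  $t\xi=t^*\xi=0$, although $t^*t+tt^*$ is invertible.
\end{proof}

Write $S\sim_a T$ if for every $\delta>0$ there is a unitary $U$ such
that $U^*SU-T$ is compact with norm less than $\delta$.  The next
results are found in \cite{Voi} and \cite[Sections~II.4 and
II.5]{Dav}.

\begin{thm}[Voiculescu; Weyl--von Neumann--Berg]\label{thm:V}
  Let $T\in L(\HH)$.  If $\rho$ is a unital $*$-representation of
  $C^*(1,\pi(T))$ on a separable space, then
  $T\sim_a T\oplus\rho(\pi(T))$.  If $T$ is normal, then $T\sim_a D$
  for some diagonal operator $D$.
\end{thm}

\section{The sets $\LLL$ and $\Sthree$}\label{sec:sets}

Two operators $T$ and $G^*TG$, with $G$ invertible (possibly between
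different spaces), are called \emph{congruent}.  The identities
\begin{align*}
  G(AB)G^{-1}&=(GAG^*)(G^{*\,-1}BG^{-1}),\\
  G^*(ABC)G&=(G^*AG)(G^{-1}BG^{*\,-1})(G^*CG)
\end{align*}
show that $\LL$ and $\Stwo$ are invariant under similarity, and that
$\LLL$ and $\Sthree$ are invariant under congruence.  All four classes
are closed under adjoints.

In a unital $C^*$-algebra, a selfadjoint element with a one-sided
inverse is invertible.  By induction, if a product of selfadjoint
elements has a one-sided inverse, then every factor is invertible.

Suppose that $T=(T_{jk})$ is a $2\times2$ operator matrix with
$T_{11}$ invertible, and let $\Sigma=T_{22}-T_{21}T_{11}^{-1}T_{12}$
be the \emph{Schur complement}.  Then
\begin{equation}\label{eq:schur}
  G^*TG=\mat{T_{11}}{*}{0}{\Sigma}
  \qquad\text{for}\qquad
  G=\mat{1}{-T_{11}^{*\,-1}T_{21}^*}{0}{1}.
\end{equation}
If the corner of $G$ is taken to be $-T_{11}^{-1}T_{12}$ instead, the
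result is lower triangular with the same diagonal.  For matrices, a
form of the next lemma is \cite[Theorem~3.3]{Wu1}.

\begin{lema}\label{lem:ext}
  If $T_{11}$ and $\Sigma$ are both in $\LLL$, or both in $\Sthree$,
  then so is $T$.
\end{lema}

\begin{proof}
  Write $T_{11}=A_1B_1C_1$ and $\Sigma=A_2B_2C_2$.  The factors of
  $T_{11}$ are invertible, so after $A_1,B_1$ are replaced by
  $A_1/r,rB_1$ with $r$ large, $B_1C_1$ and $B_2C_2$ have disjoint
  spectra.  For any $X$,
  \begin{equation*}
    \mat{T_{11}}{X}{0}{\Sigma}
    =\mat{A_1}00{A_2}\mat{B_1C_1}{A_1^{-1}X}{0}{B_2C_2},
  \end{equation*}
  and the last matrix is similar to
  $(B_1\oplus B_2)(C_1\oplus C_2)$.  Now use \eqref{eq:schur}.
\end{proof}

The obstructions to membership are collected next.  For positive
definite matrices, (ii) is due to Wigner~\cite{Wig}.  Items (iii) and
(iv) are Calkin algebra forms of familiar restrictions; compare
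\cite{Bal,Wu3} and, for symmetries,~\cite{BNS}.

\begin{prop}\label{prop:nec}
  Let $T\in L(\HH)$.
  \begin{enumerate}
  \item If $T\in\Sthree$ is semi-Fredholm, it is Fredholm of index
    $0$.
  \item If $T\in\LLL$ and $T$, respectively $\pi(T)$, is selfadjoint,
    then $T$, respectively $\pi(T)$, is positive.
  \item If $T\in\LLL$ is Fredholm, then $W_e(T)$ meets $(0,\infty)$.
  \item If $T\in\Sthree$, then $W_e(T)$ meets
    $\mathbb R\cup i\mathbb R$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $T=ABC$, and let $t,a,b,c$ be the images under $\pi$.  In (i),
  $a,b,c$ are invertible, so the factors are selfadjoint Fredholm
  operators and have index $0$.

  For (ii), let $R=(A+C)^{1/2}$.  By Douglas' lemma, $A=RER$ and
  $C=R(1-E)R$ for an operator $0\le E\le1$ on $\clran R$.  With $B'$
  the restriction of $RBR$ to $\clran R$, $T=REB'(1-E)R$.  If $T=T^*$,
  then $EB'(1-E)=(1-E)B'E$.  So $E$ commutes with $B'$, and $T\ge0$.
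  The same argument applies in a faithful representation of the Calkin
  algebra.

  If $T$ is not Fredholm, then $0\in W_e(T)$ and (iv) holds.  So let
  $a,b,c$ be invertible.  For $z\in\sigma(ab)$, the element
  $t-zc=(ab-z)c$ is not invertible, and so $\phi(t)=z\phi(c)$ for some
  state $\phi$.  If the factors are positive, then $z>0$ and
  $\phi(c)>0$, which gives (iii).  In general, $ab$ is similar to
  $ba=(ab)^*$, so $W_e(T)$ meets both lines $z\mathbb R$ and
  $\bar z\mathbb R$.  It therefore does not lie in an open quadrant,
  and being convex, it meets an axis.
\end{proof}

\begin{Def}
  An operator $T\in L(\HH)$ is \emph{admissible} if
  \begin{enumerate}[label=(A\arabic*)]
  \item $W_e(T)\cap(0,\infty)\ne\emptyset$;
  \item $T$ is either positive or not selfadjoint;
  \item $\pi(T)$ is either positive or not selfadjoint.
  \end{enumerate}
\end{Def}

Congruence preserves the cone $\bigcup_{r>0}rW_e(T)$, and so it
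preserves admissibility.  If $W_e(T)$ contains both a positive and a
non-real number, then $T$ is admissible.  This is so in particular
when $0$ is interior to $W_e(T)$.

\section{Congruence to triangular operators}\label{sec:tri}

\begin{Def}
  For invertible operators $T,T_1,\dots,T_n$, write
  $T\succ(T_1,\dots,T_n)$ if $T$ is congruent to an upper triangular
  operator matrix with diagonal entries $T_1,\dots,T_n$.
\end{Def}

A number in such a list stands for an operator on a one dimensional
space.  Operators on the zero space are allowed, so a list can always
be lengthened.

\begin{lema}\label{lem:rules}
  Let $T\succ(T_1,\dots,T_n)$.
  \begin{enumerate}
  \item The entries may be permuted, and if
    $T_j\succ(S_1,\dots,S_k)$, then $T_j$ may be replaced by
    $S_1,\dots,S_k$.
  \item If $T'\succ(T_1',\dots,T_n')$, then
    $T\oplus T'\succ(T_1\oplus T_1',\dots,T_n\oplus T_n')$.  The same
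    holds for an invertible countable direct sum, provided the
    operators implementing the congruences and their inverses are
    uniformly bounded.
  \item Given $\epsilon>0$, for all $K$ of sufficiently small norm,
    $T+K\succ(T_1+K_1,\dots,T_n+K_n)$ with $\|K_j\|<\epsilon$.  The
    congruence depends continuously on $K$, and the $K_j$ are compact
    if $K$ is.
  \item If every $T_j$ is in $\LLL$, respectively $\Sthree$, then so
    is $T$.
  \end{enumerate}
\end{lema}

\begin{proof}
  A congruence applied to one diagonal block of a block triangular
  matrix preserves the block triangular form and the other diagonal
  blocks.  This gives the second part of (i).  It also gives the
  first, since the lower triangular version of \eqref{eq:schur}
  exchanges two adjacent entries.  Item (ii) is clear, and (iv)
  follows from Lemma~\ref{lem:ext}.  For (iii), assume that $T$ is
  triangular and apply \eqref{eq:schur} $n-1$ times to $T+K$.  Each of
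  these congruences depends continuously on $K$ near $0$, is the
  identity for $K=0$, and is a compact perturbation of the identity
  when $K$ is compact.
\end{proof}

\begin{lema}\label{lem:unitary}
  If $T$ is invertible, then $T\succ(U_1,\dots,U_n)$ for some unitary
  operators $U_j$.  If $w=\PI{Tx}{x}\ne0$ for some $x$, then $U_1$ can
  be taken to be the number $w/|w|$.
\end{lema}

\begin{proof}
  Write $T=QU$ with $Q$ positive and $U$ unitary.  Then $T$ is
  congruent to $T'=Q^{1/2}UQ^{-1/2}$.  Divide the circle into short
  arcs, let $E_1,\dots,E_n$ be the corresponding spectral projections
  of $U$, and choose $\lambda_j$ in the $j$th arc.  If the arcs are
  short enough, $T''=Q^{1/2}(\sum\lambda_jE_j)Q^{-1/2}$ satisfies
  $\|T'-T''\|<1$.  The subspaces $Q^{1/2}\ran(E_1+\dots+E_j)$ are
  invariant for $T'$ and $T''$.  Relative to their successive
  orthogonal differences, both operators are triangular, and the
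  diagonal entries of $T''$ are the scalar operators $\lambda_j$.
  Those of $T'$ are thus $\lambda_jZ_j$ with $\|Z_j-1\|<1$.  As
  $\re Z_j$ is positive and invertible, $Z_j$ is congruent to $1+iL$
  for some selfadjoint $L$, and so to the unitary
  $(1+iL)(1+L^2)^{-1/2}$.

  For the last statement, first use \eqref{eq:schur} with $T_{11}$ the
  compression to $\mathbb Cx$.
\end{proof}

\begin{lema}\label{lem:average}
  Let $T\succ(\lambda_1,\dots,\lambda_k,Z)$, where $|\lambda_j|=1$,
  and let $\epsilon>0$.  For some finite $m$ depending only on $k$ and
  $\epsilon$,
  \begin{equation*}
    T\oplus1_m\succ(\mu_1,\dots,\mu_{k+m},Z),
  \end{equation*}
  where for each $j$, either $|\mu_j-1|<\epsilon$ or $\mu_j=-1$.  If
  some $\lambda_j$ is not real, the value $-1$ can be avoided.
\end{lema}

\begin{proof}
  Let $F$ be a triangular $2\times2$ matrix with diagonal
  $e^{i\alpha},e^{i\beta}$, where $|\alpha-\beta|<\pi$, and put
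  $\gamma=(\alpha+\beta)/2$.  The numerical range of $F$ is convex, so
  it contains $\frac12(e^{i\alpha}+e^{i\beta})$, a positive multiple
  of $e^{i\gamma}$.  Hence $F\succ(e^{i\gamma},\mu)$ with $|\mu|=1$.
  Congruence preserves the argument of the determinant, so
  $\mu=e^{i\gamma}$.  Thus any two entries $e^{i\alpha},e^{i\beta}$ of
  a list with $|\alpha-\beta|<\pi$ may be \emph{averaged}, that is,
  replaced by $e^{i\gamma},e^{i\gamma}$.

  Averaging $-1$ with a non-real entry produces two non-real entries.
  So if there is a non-real entry, all entries $-1$ can be removed.
  Next, averaging $e^{i\alpha}$, $|\alpha|<\pi$, with an entry $1$
  taken from $1_m$ produces two entries $e^{i\alpha/2}$.  Do this to
  every entry other than $-1$, and repeat.  After $r$ rounds, at most
  $(2^r-1)k$ entries of $1_m$ have been used, and all entries other
  than $-1$ are within $\pi/2^r$ of $1$.
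\end{proof}

The entries above the diagonal are not controlled in these reductions.
This does no harm when averaging numbers, but it prevents the direct
averaging of infinite dimensional entries.  Voiculescu's theorem
removes the difficulty by placing the entries which are to be averaged
in an orthogonal sum.

\begin{thm}\label{thm:tri}
  Let $T\in L(\HH)$ be invertible and admissible, and let
  $0<\epsilon<1$.  Then $T\succ(Z_1,\dots,Z_{2n})$ for some $n$, where
  $\|Z_j-1\|<\epsilon$ and $1$ is a reducing essential eigenvalue of
  $Z_j$ for every $j$.
\end{thm}

\begin{proof}
  Let $\TT$ be the class of invertible operators satisfying the
  conclusion.  Parts (i), (iii) and (ii) of Lemma~\ref{lem:rules}
  give, in turn:
  \begin{enumerate}[label=(\alph*)]
  \item if $S\succ(S_1,\dots,S_k)$ and all $S_j\in\TT$, then
    $S\in\TT$;
  \item if $S\sim_aS'$ and $S'\in\TT$, then $S\in\TT$;
  \item if $S\succ(S_1,\dots,S_k)$ and all $\|S_j-1\|<\epsilon$, then
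    $S\oplus1_\infty\in\TT$.
  \end{enumerate}
  For (c), make $k$ even and add a copy of $1_\infty$ to each entry.

  \emph{Case 1: $\pi(T)$ is selfadjoint.}  By (A3), $\pi(T)$ is
  positive and invertible.  It has a positive invertible lift, so
  after a congruence $T-1$ is compact.  If $T$ is selfadjoint, then by
  (A2) it is congruent to $1_\infty\in\TT$.  Otherwise some
  $\PI{Tx}{x}$ is not real, and by \eqref{eq:schur},
  $T\succ(\lambda_1,T')$ with $\lambda_1$ unimodular and not real, and
  $T'-1$ compact.  The compression $Z$ of $T'$ to a suitable subspace
  of finite codimension has $\|Z-1\|<\epsilon$.  Its Schur complement
  is a finite matrix, which can be made triangular.  So
  $T\succ(\lambda_1,\dots,\lambda_k,Z)$ with $|\lambda_j|=1$.  By
  Lemma~\ref{lem:average} and (c), $T\oplus1_\infty\in\TT$.  As
  $T\sim_aT\oplus1_\infty$, it follows that $T\in\TT$.

  \emph{Case 2: $T$ is unitary, and $\sigma(\pi(T))$ contains $1$ and
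    a non-real number $\mu$.}  Take $m$ from Lemma~\ref{lem:average}
  for $k=2$ and $\epsilon/2$, and for $|\lambda|=1$ put
  $F(\lambda)=\mathrm{diag}(\mu,\lambda)\oplus1_m$.  By
  Theorem~\ref{thm:V},
  \begin{equation*}
    T\sim_a F\oplus1_\infty,\qquad
    F=\bigoplus_{j=1}^\infty F(\lambda_j),
  \end{equation*}
  for some unimodular $\lambda_j$.  Each $F(\lambda)$ is congruent to
  a triangular matrix whose $m+2$ diagonal entries are within
  $\epsilon/2$ of $1$.  By Lemma~\ref{lem:rules}(iii) and compactness
  of the circle, the congruences and their inverses can be chosen
  uniformly bounded in $\lambda$.  Hence $F\succ(S_1,\dots,S_{m+2})$,
  where the $S_j$ are diagonal operators with
  $\|S_j-1\|\le\epsilon/2$.  By (c) and (b), $T\in\TT$.

  \emph{Case 3: $\pi(T)$ is not selfadjoint.}  There are two states of
  $C^*(1,\pi(T))$ whose values at $\pi(T)$ are positive and non-real,
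  respectively.  Let $\rho$ be the direct sum of their GNS
  representations, and $R=\rho(\pi(T))$.  This operator is invertible.
  Lemma~\ref{lem:unitary}, applied to $T$ and to the two summands of
  $R$, gives lists of unitaries, which may be taken of equal length,
  with
  \begin{equation*}
    T\succ(U_1,\dots,U_n),\qquad R\succ(V_1,\dots,V_n),
  \end{equation*}
  such that $V=V_1\oplus\dots\oplus V_n$ has both $1$ and a non-real
  number as eigenvalues.  Adding the $n$ cyclic permutations of the
  second list shows that $R^{(n)}\succ(V,\dots,V)$.  Therefore
  \begin{equation*}
    T\sim_aT\oplus R^{(\infty)}\succ
    (U_1\oplus V^{(\infty)},\dots,U_n\oplus V^{(\infty)}).
  \end{equation*}
  Every entry on the right is in $\TT$ by Case~2.  So $T\in\TT$ by (a)
  and (b).
\end{proof}

\section{$\LLL$ and similarity; invertible operators}\label{sec:sim}

It remains to factor the entries $Z_j$.  The tool is Friedrichs'
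method~\cite{Fri}, which was applied to the shift by
Freeman~\cite{Fre} and developed into the theory of smooth
perturbations by Kato~\cite{Kat}.  The two instances needed have a
short direct proof.

Let $S$ be the unilateral shift on $\ell^2(\{0,1,\dots\})$, let $U$ be
the bilateral shift on $\ell^2(\mathbb Z)$, and put $M=3+S+S^*$, a
positive invertible operator.  An operator on one of these spaces is
identified with its tensor product with $1_\infty$.  For an operator
$L$ on the tensor product, with operator entries $L_{jk}$, set
\begin{equation*}
  \nu(L)=\sum_{j,k}w_{jk}\|L_{jk}\|,
\end{equation*}
where $w_{jk}=2^{j+k}$ in the unilateral case and $w_{jk}=1$ in the
bilateral case.  The operators with $\nu(L)<\infty$ form a Banach
space with norm $\nu$.

\begin{lema}\label{lem:friedrichs}
  Let $N=M$ or $N=U$.  If $\nu(L)<1/12$, then $(1+L)N$ is similar
  to~$N$.
\end{lema}

\begin{proof}
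  Let $E_{jk}$ be the matrix units.  In both cases there are scalar
  matrices $X_{jk}$ such that for all $K$,
  \begin{equation}\label{eq:X}
    NX_{jk}-X_{jk}N=E_{jk},\qquad \|X_{jk}\|\le w_{jk},\qquad
    \nu(KX_{jk})\le w_{jk}\,\nu(K).
  \end{equation}
  For $N=U$, take $X_{jk}=-U^jPU^{-k-1}$, where $P$ projects onto the
  non-negative coordinates, and use $P-UPU^{-1}=E_{00}$.

  For $N=M$, let $p_j=\sum_{a+b=j}S^aS^{*b}$.  Then $p_0=1$,
  $p_1=S+S^*$ and $p_{j+1}=p_1p_j-p_{j-1}$, so $p_j$ is selfadjoint
  and commutes with $M$.  Also $p_jE_{00}p_k=E_{jk}$ and
  $MS-SM=E_{00}$.  Take $X_{jk}=p_jSp_k$.  Here
  $\|p_j\|\le j+1\le2^j$.  Since $\nu(KS)\le\frac12\nu(K)$ and
  $\nu(KS^*)=2\nu(K)$, it follows that
  $\nu(Kp_j)\le\frac43\,2^j\nu(K)$, and \eqref{eq:X} holds.

  Define $\Gamma(K)=\sum X_{jk}\otimes K_{jk}$.  By \eqref{eq:X},
  \begin{equation*}
    N\Gamma(K)-\Gamma(K)N=K,\qquad\|\Gamma(K)\|\le\nu(K),\qquad
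    \nu(K'\Gamma(K))\le\nu(K')\nu(K).
  \end{equation*}
  As $\nu(LN)\le6\nu(L)<1/2$, the equation $K=-LN-LN\Gamma(K)$ has a
  solution with $\nu(K)<1$.  Then $G=1+\Gamma(K)$ is invertible, and
  $(1+L)NG-GN=K+LNG=0$.
\end{proof}

\begin{prop}\label{prop:local}
  Let $\epsilon=1/100$.
  \begin{enumerate}
  \item If $\|Z-1\|<\epsilon$ and $1$ is a reducing essential
    eigenvalue of $Z$, then $ZP$ is similar to $M$ for some positive
    invertible $P$.  In particular, $Z\in\LLL$.
  \item If $J$ is a balanced symmetry, $K$ is compact with
    $\|K\|<\epsilon$, and $|\lambda|=1$, then
    $\lambda(J+K)\in\Sthree$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (i): Put $L=Z-1$, and take an orthonormal sequence along which $L$
  and $L^*$ tend to $0$.  Disjoint and sufficiently sparse
  subsequences span infinite dimensional subspaces $\HH_j$, $j\ge1$,
  on which $L$ and $L^*$ have norm at most $16^{-j}\epsilon$.  It can
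  be arranged that the orthogonal complement $\HH_0$ of their sum is
  also infinite dimensional.  Identify $\bigoplus_{j\ge0}\HH_j$ with
  the space of $M$.  Then
  \begin{equation*}
    \|L_{jk}\|\le16^{-\max(j,k)}\epsilon\le4^{-j-k}\epsilon,
  \end{equation*}
  so $\nu(L)\le4\epsilon$.  By Lemma~\ref{lem:friedrichs}, $ZM$ is
  similar to $M$.  Thus $ZM\in\LL$ and $Z=(ZM)M^{-1}\in\LLL$.

  (ii): Put $L=KJ$.  There is an orthonormal basis of the form
  $\{f_n\}\cup\{Jf_n\}$.  Since $L$ is compact, the $f_n$ can be
  partitioned into infinite sets, spanning subspaces $\HH_j$, $j\ge0$,
  so that $L$ and $L^*$ have norm at most $16^{-j}\epsilon$ on $\HH_j$
  and on $\HH_{-1-j}:=J\HH_j$.  Identify
  $\bigoplus_{j\in\mathbb Z}\HH_j$ with the space of $U$ in such a way
  that $J$ is the reflection $j\mapsto-1-j$.  Then $JUJ=U^*$, so $JU$
  is a symmetry and $U\in\Stwo$.  Now
  $\nu(L)\le4(4/3)^2\epsilon<1/12$.  Hence
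  $\lambda(J+K)JU=\lambda(1+L)U$ is similar to $\lambda U$, which is
  unitarily equivalent to $U$.  Multiplying on the right by $JU$ gives
  the result.
\end{proof}

\begin{thm}\label{thm:inv}
  For an invertible $T\in L(\HH)$, the following are equivalent:
  \begin{enumerate}
  \item $T\in\LLL$;
  \item $TP$ is similar to a positive operator for some positive
    invertible $P$;
  \item $T$ is admissible.
  \end{enumerate}
\end{thm}

\begin{proof}
  If $T=ABC$ with positive factors, these are invertible, and
  $TC^{-1}$ is similar to $A^{1/2}BA^{1/2}$.  So (i) implies (ii).
  The converse holds because $\LL$ is invariant under similarity.  By
  Proposition~\ref{prop:nec}, (i) implies (iii).  Finally, (iii)
  implies (i) by Theorem~\ref{thm:tri},
  Proposition~\ref{prop:local}(i) and Lemma~\ref{lem:rules}(iv).
\end{proof}

Since $V=ABC$ is the same as $AB=VC^{-1}$, this also describes the
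polar decompositions occurring in $\LL$.

\begin{cor}
  A unitary operator on $\HH$ is the unitary factor in the polar
  decomposition of an invertible element of $\LL$ if and only if it is
  admissible.
\end{cor}

\section{$\LLL$ and operators with closed range}\label{sec:cr}

For matrices, Cui, Li and Sze~\cite{CLS} used the entry above the
diagonal to enlarge the numerical range of an invertible corner.  The
next lemma carries out their idea while keeping the Schur complement
in $\LLL$.  Only the case $D=0$ is needed in this section.

\begin{lema}\label{lem:feedback}
  Let $T=\smat{T_1}{X}{0}{D}$ on $\M\oplus\KK$, where $T_1$ is
  invertible and $D=D_1\oplus D_2$ with $D_1\in\LL$ and $D_2\ge0$.
  Suppose there is $c>0$ such that for every $\eta>0$, $D_2$ has an
  infinite dimensional reducing subspace on which $D_2\le\eta$ and
  $\|Xx\|\ge c\|x\|$.  Then $T\in\LLL$.
\end{lema}

\begin{proof}
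  For small $\eta$, split the given subspace into two infinite
  dimensional reducing subspaces, and let $\E$ be one of them.  Then
  $F=T_1^{-1}X|_\E$ has closed range of infinite codimension, and a
  left inverse $\Lambda:\M\to\E$ with $\|\Lambda\|\le\|T_1\|/c$.
  Choose inductively an orthonormal sequence $u_1,v_1,u_2,v_2,\dots$
  with $u_n\in X\E$ and $v_n\perp\ran F$.  Put $r=2\|T_1\|+4$, and
  define $Y_0:\M\to\E$ by
  \begin{equation*}
    XY_0=r\sum_n\PI{\,\cdot\,}{v_n}u_n.
  \end{equation*}
  Then $\|Y_0\|\le r/c$, $Y_0F=0$, and $W_e(XY_0)$ is the disc
  $|z|\le r/2$.

  These bounds do not depend on $\eta$, while
  $\|D\Lambda\|\le\eta\|\Lambda\|$.  So for small $\eta$, the
  contraction mapping theorem gives $Y:\M\to\E$ with
  \begin{equation}\label{eq:Y}
    Y=Y_0-YT_1^{-1}Y^*D\Lambda,\qquad\|Y-Y_0\|=O(\eta).
  \end{equation}
  Regard $Y$ as a map into $\KK$, and put $X'=X+Y^*D$.  Fix $\eta$ so
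  small that $\|X'Y-XY_0\|\le1$.  The operator $N=YT_1^{-1}X'$ has
  range in $\E$, and by \eqref{eq:Y} it vanishes on $\E$.  Thus
  $N^2=0$.

  Congruence by $\smat10Y1$ takes $T$ to
  \begin{equation*}
    \mat{T_1+X'Y}{X'}{DY}{D}.
  \end{equation*}
  The corner $T_1+X'Y$ is invertible because $1+N$ is.  It is within
  $r/2-1$ of $XY_0$, so its essential numerical range, being convex,
  contains the unit disc.  By Theorem~\ref{thm:inv}, the corner is in
  $\LLL$.  The Schur complement is $D(1+N)^{-1}=D(1-N)$.  On
  $\E\oplus(\KK\ominus\E)$, write $D=D_0\oplus AB$ with $D_0,A,B\ge0$
  and $\|B\|<1$.  Then
  \begin{equation*}
    D(1-N)=\mat{D_0}00A\mat1{-N}0B.
  \end{equation*}
  The last matrix is similar to $1\oplus B$, so $D(1-N)\in\LLL$.  Now
  apply Lemma~\ref{lem:ext}.
\end{proof}

A \emph{common complement} of two closed subspaces is a closed
subspace complementary to each of them.  Subspaces of equal finite
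dimension always have one.  The general case was characterized by
Lauzon and Treil~\cite{LT}.  Whether $\ker T$ and $\ker T^*$ have a
common complement depends only on the congruence class of $T$, since a
congruence moves both kernels by the same invertible operator.

Suppose that $T$ has closed range and $\M$ is such a complement.
Apply the congruence which is the identity on $\M$ and maps $\M^\perp$
onto $\ker T^*$.  The new operator has range $\M$, and its kernel is
complementary to $\M$.  So $T$ is congruent to
\begin{equation}\label{eq:cr}
  \mat{T_1}X00\quad\text{on }\M\oplus\M^\perp,\qquad
  T_1\text{ invertible}.
\end{equation}

\begin{thm}\label{thm:cr}
  Let $T\in L(\HH)$ have closed infinite dimensional range.  The
  following are equivalent:
  \begin{enumerate}
  \item $T\in\LLL$;
  \item $T$ is congruent to an operator which is similar to a positive
    operator;
  \item $T$ is admissible, and $\ker T$ and $\ker T^*$ have a common
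    complement.
  \end{enumerate}
\end{thm}

\begin{proof}
  (i) $\Rightarrow$ (ii): Let $T=ABC$ with positive factors, and let
  $E$ project onto the closure of $B^{1/2}C\ker T$.  Then
  $AB^{1/2}E=0$, so $B$ may be replaced by $B^{1/2}(1-E)B^{1/2}$.
  After this, $\ker BC=\ker T$.  Since $T$ is bounded below on
  $(\ker T)^\perp$, the range $\mathcal R$ of $BC$ is closed and $A$
  is bounded below on $\mathcal R$.  Adding to $A$ the projection onto
  $\mathcal R^\perp$ therefore makes $A$ invertible without changing
  $T$.  Then $A^{-1/2}TA^{-1/2}$ is similar to $BC$.  This is an
  element of $\LL$ with closed range, and so it is similar to a
  positive operator by \cite[Proposition~6.3]{CDMM}.

  (ii) $\Rightarrow$ (iii): Assume that $T$ itself is similar to a
  positive operator.  Then $\ran T$ is a common complement of the
  kernels.  As $T$ is not compact, $\sigma(\pi(T))$ contains a
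  positive number, which gives (A1).  Proposition~\ref{prop:nec} gives
  (A2) and (A3).

  (iii) $\Rightarrow$ (i): Assume that $T$ has the form \eqref{eq:cr}.
  If $X$ is not compact, it is bounded below on an infinite
  dimensional closed subspace, and Lemma~\ref{lem:feedback} applies
  with $D=0$.  If $X$ is compact, then $\pi(T)=\pi(T_1\oplus0)$, so
  $T_1$ inherits (A1) and (A3).  It also inherits (A2) if $X=0$.  If
  $X\ne0$ and $T_1$ is selfadjoint, congruence by
  $\smat10{i\delta X^*}1$ replaces $T_1$ by $T_1+i\delta XX^*$.  For
  small $\delta>0$ this is invertible and not selfadjoint.  So $T_1$
  may be taken admissible, and $T\in\LLL$ by Theorem~\ref{thm:inv} and
  Lemma~\ref{lem:ext}.
\end{proof}

\begin{obs}
  Operators of finite rank behave as matrices do.  If
  $\ker T\ne\ker T^*$, then $T\in\LLL$ by \cite[Theorem~2.1]{CLS}.
  Otherwise $T=T_1\oplus0$ with $T_1$ an invertible matrix, and the
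  proof of (i) $\Rightarrow$ (ii) shows that $T\in\LLL$ if and only if
  $T_1\in\LLL$.  This is decided by Ballantine's theorem.
\end{obs}

\section{$\LLL$ -- the generic case}\label{sec:gen}

When the range is not closed, the part of $T$ near $0$ takes over the
role of the kernel.  It is first put in a convenient form, with bounds
which do not depend on where the cut is made.

\begin{lema}\label{lem:small}
  Suppose that $T$ is not semi-Fredholm and
  $\dim\ker T\le\dim\ker T^*$.  For $\delta>0$, let $\KK$ and $\KK_*$
  be the spectral subspaces of $|T|$ and $|T^*|$ for $[0,\delta]$.
  There are invertible operators $V:\KK\to\KK$ and $W:\KK\to\KK_*$,
  and an operator $D=D_1\oplus D_2$ on $\KK$, such that
  \begin{equation*}
    TV=WD,\qquad\|V-1\|\le\tfrac12,\qquad\|W\|\le3,\qquad
    \|D\|\le\delta,
  \end{equation*}
  $D_1\in\LL$, and $D_2$ is positive and not Fredholm.
\end{lema}

\begin{proof}
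  The restriction $R$ of $|T|$ to $\KK$ is not Fredholm, and
  $T|_\KK=UR$ for an isometry $U:\KK\to\KK_*$.  If the kernels have
  equal dimension, $U$ can be taken onto, and then $V=1$, $W=U$,
  $D=D_2=R$ will do.

  Otherwise, let $k=\dim(\KK_*\ominus\ran U)$.  Now $\ker R$ is finite
  dimensional, so $0$ is an accumulation point of $\sigma(R)$.  Write
  $R=R_1\oplus R_2$, with $0$ an accumulation point of both spectra.
  There is an orthonormal sequence in $\ran R_1$ along which $R$ tends
  to $0$.  Select from it, one at a time, distinct vectors
  $e_{j,n}=Rf_{j,n}$, for $0\le j<k$ and $n\ge0$, so that
  $\sum\|f_{j,n}\|\,\|Re_{j,n+1}\|\le1/4$.  Define
  \begin{equation*}
    F=1-2\sum\PI{\,\cdot\,}{e_{j,n+1}}e_{j,n},\qquad
    V=1-2\sum\PI{\,\cdot\,}{Re_{j,n+1}}f_{j,n}.
  \end{equation*}
  Then $FR=RV$ and $\|V-1\|\le1/2$.  The operator $F$ is the direct
  sum of an identity and $k$ copies of $1-2S^*$, with $S$ the
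  unilateral shift.  So it is onto, has norm at most $3$, and has a
  $k$ dimensional kernel inside the space of $R_1$.  Let $P$ project
  onto $(\ker F)^\perp$, and put $D=PR$, which has the required form
  with $D_2=R_2$.  Let $W$ equal $UF$ on $(\ker F)^\perp$ and map
  $\ker F$ unitarily onto $\KK_*\ominus\ran U$.  Then
  $WD=UFR=URV=TV$.
\end{proof}

\begin{thm}\label{thm:gen}
  Let $T\in L(\HH)$ be such that $T^*T+TT^*$ is Fredholm.  Then
  $T\in\LLL$ if and only if $T$ is admissible and is not a
  semi-Fredholm operator of non-zero index.  In particular, if such a
  $T$ is not semi-Fredholm, then $T\in\LLL$.
\end{thm}

\begin{proof}
  For semi-Fredholm $T$, this follows from
  Proposition~\ref{prop:nec}(i) and Theorem~\ref{thm:cr}.  So suppose
  that $T$ is not semi-Fredholm.  It is admissible by
  Lemma~\ref{lem:interior}, and it must be shown that $T\in\LLL$.
  After removing a finite dimensional zero summand, scaling, and
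  possibly taking adjoints, assume that $\|T\|\le1$,
  $T^*T+TT^*\ge2c^2$ with $c>0$, and $\dim\ker T\le\dim\ker T^*$.

  Apply Lemma~\ref{lem:small} with $\delta\le c$, and regard $V$ and
  $W$ as maps into $\HH$.  For $x\in\KK$, $\|T^*x\|\ge c\|x\|$.  So
  $T^*V$ has a left inverse $\Lambda$ with $\|\Lambda\|\le2/c$.
  Consider the equation
  \begin{equation*}
    Y^*=\bigl(1-W^*V-(W+TY)^*YD\bigr)\Lambda,\qquad Y\in L(\KK,\HH).
  \end{equation*}
  As $\|(1-W^*V)\Lambda\|\le11/c$ and $\|D\|\le\delta$, for small
  $\delta$ the contraction mapping theorem gives a solution in the
  ball $\|Y\|\le12/c$.  Put $V'=V+YD$ and $W'=W+TY$.  Multiplying the
  equation on the right by $T^*V$, and using $TV=WD$, gives
  \begin{equation*}
    {W'}^*V'=1,\qquad TV'=W'D.
  \end{equation*}
  Thus $\HH=\M\dotplus\ran V'$, where $\M=\ker{W'}^*$, and
  $\M^\perp=\ran W'$.  Congruence by the map $x\oplus h\mapsto x+V'h$
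  from $\M\oplus\KK$ onto $\HH$ takes $T$ to $\smat{T_1}0*D$, where
  $T_1$ is the compression of $T$ to $\M$.

  The operator $T_1$ is invertible.  Indeed, $T$ maps $\KK$ into
  $\KK_*$ and $\KK^\perp$ bijectively onto $\KK_*^\perp$.  So
  $\ran T+\ran W'=\ran T+\ran W=\HH$.  Since $\ran TV'\subseteq\ran W'$,
  projecting onto $\M$ shows that $T_1$ is onto.  If $x\in\M$ and
  $T_1x=0$, then $Tx=W'k$ for some $k\in\KK$, that is,
  $T(x-Yk)=Wk\in\KK_*$.  Hence $x-Yk=Vh$ for some $h\in\KK$, and then
  $k=Dh$.  So $x=V'h\in\M\cap\ran V'=\{0\}$.

  By \eqref{eq:schur}, $T$ is congruent to an operator
  $T'=\smat{T_1}X0D$.  Congruence preserves the invertibility of
  $T^*T+TT^*$, so ${T'}^*T'+T'{T'}^*\ge3b^2$ for some $b>0$.  For
  $0<\eta\le b$, the spectral subspace of $D_2$ for $[0,\eta]$ is
  infinite dimensional.  For $x$ in this subspace,
  \begin{equation*}
    3b^2\|x\|^2\le\|T'x\|^2+\|{T'}^*x\|^2
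    =\|Xx\|^2+2\|D_2x\|^2,
  \end{equation*}
  and so $\|Xx\|\ge b\|x\|$.  By Lemma~\ref{lem:feedback},
  $T'\in\LLL$.
\end{proof}

\section{The set $\Sthree$; norm closures}\label{sec:sa}

With selfadjoint factors, there are no counterparts of (A2) and (A3).

\begin{thm}\label{thm:sa}
  Let $T\in L(\HH)$ be such that $T^*T+TT^*$ is Fredholm.  Then
  $T\in\Sthree$ if and only if $W_e(T)$ meets
  $\mathbb R\cup i\mathbb R$ and $T$ is not a semi-Fredholm operator
  of non-zero index.
\end{thm}

\begin{proof}
  Necessity is in Proposition~\ref{prop:nec}.  For sufficiency,
  Theorem~\ref{thm:gen} leaves only Fredholm operators of index $0$.
  By \eqref{eq:cr}, where now $\M^\perp$ is finite dimensional, and
  Lemma~\ref{lem:ext}, it is enough to treat invertible $T$.

  First, \emph{if $Z$ is invertible and admissible and $\lambda^4=1$,
    then $\lambda Z\in\Sthree$.}  By Theorem~\ref{thm:inv}, only
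  $\lambda=i$ needs attention.  Group the entries in
  Theorem~\ref{thm:tri} in pairs.  By Lemma~\ref{lem:rules}(iv), it
  may be assumed that $Z=\smat{Z_1}X0{Z_2}$, where by
  Proposition~\ref{prop:local}(i), $Z_jP_j$ is similar to $M$ for some
  positive invertible $P_j$.  Then $iZ(P_1\oplus(-P_2))$ is similar to
  \begin{equation}\label{eq:pauli}
    \mat{iM}00{-iM}=\mat0{iM}{-iM}0\mat0110\in\Stwo,
  \end{equation}
  and the claim follows.

  Suppose that $W_e(T)$ is not contained in a line through $0$.  If it
  met the axes only at $0$, then by convexity it would lie in one
  closed quadrant.  The real and imaginary parts of $\pi(T)$ would
  then be semidefinite.  Both would annihilate the GNS vector of a
  state vanishing at $\pi(T)$, contrary to invertibility.  So
  $\bar\lambda T$ is admissible for some $\lambda$ with
  $\lambda^4=1$, and $T\in\Sthree$.

  Now suppose that $W_e(T)\subseteq\lambda\mathbb R$, $|\lambda|=1$.
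  Then $\bar\lambda T$ is a compact perturbation of an invertible
  selfadjoint operator.  After a congruence, $T=\lambda Z$ with
  $Z=J+K$, $J$ a symmetry and $K$ compact.

  If $J$ is not balanced, change $K$ and possibly the sign of
  $\lambda$ so that $J=1$.  The hypothesis then gives $\lambda^4=1$.
  If $Z$ is not selfadjoint, it is admissible and the claim applies.
  Otherwise $Z$ is congruent to a symmetry $J'$.  Choose a balanced
  symmetry $J''$ commuting with $J'$.  Then
  $\lambda J'=(\lambda J'')(J''J')$, and $\lambda J''\in\Stwo$, by
  \eqref{eq:pauli} with $1$ in place of $M$ when $\lambda=\pm i$.

  Finally, let $J$ be balanced, and let $\epsilon=1/100$.  The
  compression of $Z$ to a suitable reducing subspace for $J$ of finite
  codimension is $J_0+K_0$, with $J_0$ balanced, $K_0$ compact and
  $\|K_0\|<\epsilon$.  The Schur complement is a finite matrix.  So by
  Lemma~\ref{lem:average},
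  $Z\oplus1_m\succ(\mu_1,\dots,\mu_l,J_0+K_0)$ with each $\mu_j$
  within $\epsilon$ of $1$ or $-1$, and one may take $l\ge1$.  Since
  $J$ is unitarily equivalent to $1_m\oplus J^{(l)}$,
  Theorem~\ref{thm:V} gives
  \begin{equation*}
    Z\sim_aZ\oplus J\succ(\mu_1\oplus J,\dots,\mu_l\oplus J,J_0+K_0).
  \end{equation*}
  By Lemma~\ref{lem:rules}(iii), $Z\succ(Z_0,\dots,Z_l)$, where each
  $Z_j$ differs from a balanced symmetry by a compact operator of norm
  less than $\epsilon$.  Proposition~\ref{prop:local}(ii) and
  Lemma~\ref{lem:rules}(iv) show that $\lambda Z\in\Sthree$.
\end{proof}

Let $\mathcal G$ be the set of operators which are either Fredholm of
index $0$ or not semi-Fredholm.  It is well known that $\mathcal G$ is
the norm closure of the invertible operators (see~\cite{Wu2}).

\begin{cor}\label{cor:closure}
  The norm closures of $\LLL$ and $\Sthree$ in $L(\HH)$ are,
  respectively,
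  \begin{equation*}
    \{T\in\mathcal G:W_e(T)\cap[0,\infty)\ne\emptyset\}
    \quad\text{and}\quad
    \{T\in\mathcal G:W_e(T)\cap(\mathbb R\cup i\mathbb R)
    \ne\emptyset\}.
  \end{equation*}
\end{cor}

\begin{proof}
  The two sets are closed.  They contain the respective classes by
  Proposition~\ref{prop:nec} and the fact that $0\in W_e(T)$ when $T$
  is not Fredholm.

  A Fredholm operator in the second set is in $\Sthree$ by
  Theorem~\ref{thm:sa}.  If $T$ is a Fredholm operator in the first
  set, choose an orthonormal sequence with
  $\PI{Tx_n}{x_n}\to c\ge0$.  Let $\Delta x_n=(1+(-1)^ni)x_n$, with
  $\Delta=0$ on the orthogonal complement.  Then $W_e(T+\delta\Delta)$
  contains $c+\delta\pm i\delta$, so $T+\delta\Delta\in\LLL$ for small
  $\delta>0$ by Theorem~\ref{thm:gen}.

  If $T$ is not semi-Fredholm, there is an orthonormal sequence
  $x_1,y_1,x_2,y_2,\dots$ with $Tx_n\to0$ and $T^*y_n\to0$.  Let
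  $\Delta x_{2n}=i^nx_{2n}$, with $\Delta=0$ on the orthogonal
  complement of the $x_{2n}$.  For $\delta>0$, $T+\delta\Delta$ is not
  semi-Fredholm, and $0$ is interior to its essential numerical range.
  It is thus a limit of admissible invertible operators.
\end{proof}

\section{Examples}

\begin{Example}
  The bilateral shift is in $\LLL$, as is any unitary operator whose
  essential spectrum is not contained in a closed half circle.  If $P$
  is a rank one projection, $1+(\lambda-1)P$ is in $\LLL$ exactly when
  $\lambda\notin(-\infty,0)$, although its determinant is $\lambda$.
  Conditions (A2) and (A3) are both needed.  For finite $m\ge1$,
  \begin{equation*}
    1_\infty\oplus(-1_m)\notin\LLL,\qquad
    1_\infty\oplus(-1_m)\oplus i1_1\in\LLL,
  \end{equation*}
  while $1_\infty\oplus(-1_\infty)\oplus i1_n$ is in $\LLL$ if and
  only if $n=\infty$.
\end{Example}

\begin{Example}
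  Let $S$ be the unilateral shift and $0_\infty$ the zero operator on
  an infinite dimensional space.  By Theorem~\ref{thm:cr},
  $S\oplus S^*\in\LLL$.  The operator $S\oplus0_\infty$ is admissible
  and lies in $\mathcal G$.  However, its kernel is properly contained
  in that of its adjoint, so the two have no common complement and
  $S\oplus0_\infty\notin\LLL$.
\end{Example}

Outside the scope of Theorems~\ref{thm:cr} and~\ref{thm:gen},
admissibility is not necessary, as positive compact operators show.
Nor is it sufficient, even for injective normal operators.  To see
this, take $T_0$ to be the bilateral shift in the last result.

\begin{prop}
  Let $T_0$ be invertible, and let $K\ge0$ be injective but not
  invertible.  Then $T=T_0\oplus(-K)$ is not in $\LLL$.
\end{prop}

\begin{proof}
  On $\ran T$, $T^{-1}=H+iY$, where $Y$ is bounded and selfadjoint,
  and $H$ is an unbounded selfadjoint operator whose spectrum is not
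  bounded below.  Suppose that $T=ABC$, where after scaling the
  factors are positive contractions.  Then $A$ has dense range, so it
  is injective, and $A^{-1}T=BC$.  For $s\ge0$, let $H_s=H+sA^{-1}$ on
  $\ran T$.  The operator $H_s+iY=(1+sBC)T^{-1}$ has the bounded
  inverse $T_s=T(1+sBC)^{-1}$.  With $X=B^{1/2}C^{1/2}$,
  \begin{equation*}
    \|T_s\|\le\|A^{-1}T_s\|
    =\|B^{1/2}X(1+sX^*X)^{-1}C^{1/2}\|\le\min(1,s^{-1/2}).
  \end{equation*}
  In particular, $\|A^{-1}x\|\le\|H_sx\|+\|Y\|\,\|x\|$ for all $s$.
  By the Kato--Rellich theorem, a symmetric perturbation of relative
  bound less than $1$ preserves selfadjointness and lower
  semiboundedness.  Changing $s$ in steps of at most $1/2$ shows that
  every $H_s$ is selfadjoint and that none is lower semibounded.

  On the other hand, the estimate shows that for large $s$, $H_s$ is
  invertible, $\|A^{-1}H_s^{-1}\|\le2$, and $\|H_s^{-1}\|\to0$.  By
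  the resolvent identity, $H_s^{-1}$ has derivative
  $-H_s^{-1}A^{-1}H_s^{-1}\le0$.  So $H_s^{-1}$ decreases to $0$, and
  $H_s\ge0$ for large $s$.  This is a contradiction.
\end{proof}

\end{document}
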